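# The ceiling of the technological capability scale from entropy transport and gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lower the ceiling of the Kardashev–Barrow capability index $\Xi$ from 7.58 to 4.60, or by 30 orders of magnitude in erasures per second, for entropy that photons carry into a horizon. We prove that the entropy a machine sends through a sphere of area $A$ is at most $1.3\,k_B(A/\hbar^3c^2)^{1/4}\int U^{3/4}dt$, where $U/c$ is the field energy density integrated over the sphere. The bound holds for every quantum state, run length and passive linear sink. It includes near fields, which escape bounds written in terms of radiated power, and its constant is within a factor of two of the best possible. On a static background, requiring that the radiation not trap its surroundings limits $U$ without any conjecture of a largest power. A black hole and the cosmological horizon together then accept at most $3.3\times10^{74}$ bits per second, and a black radiator on the same background reaches $\Xi=4.48$. The rate into a black hole vanishes at the largest mass, where the ultimate technology had been placed.

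## I. Introduction

Gurses [1] ranked civilizations by the number $\Omega=P/\varepsilon$ of control operations they can perform per second with a power $P$ and an energy $\varepsilon$ per operation. The capability index is

$$\Xi=K+B=\tfrac1{10}\log_{10}(\Omega/\Omega_0),\qquad \Omega_0=3.83\times10^{28}\ \mathrm{s^{-1}},\tag{1}$$

where $K$ measures power and $B$ measures efficiency against the Landauer cost [2] at 2.725 K. Combining the conjectured largest power $c^5/4G$ [3] with the Landauer cost at the temperature of the largest uncharged black hole in de Sitter space gave an ultimate technology at $\Xi=7.58$. Reference [1] presents this point as an unreached corner of the $(K,B)$ plane. It also gives a Margolus–Levitin cap of 7.48 per unit static time, and it leaves aside charged holes, which can be colder. Neither number accounts for carrying the entropy to the sink.

Pendry [4] bounded the entropy current of one channel. Lachmann *et al.* [5] counted the propagating modes between two apertures and found an information rate proportional to $P^{3/4}$. Opatrný *et al.* [6] limited a black-hole heat sink by its cross-section, and Wright [7] applied the thermodynamics of radiation to Dyson spheres. For gravitating computers of radius $R$, Hsu [8] and Earley [9] obtained largest rates proportional to $R$. The estimate of 't Hooft [10], that ordinary radiation holds an entropy of at most about $R^{3/2}$ in Planck units, suggests the smaller erasure rate $R^{1/2}$ when divided by a crossing time.

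Counting propagating modes does not prove such a bound, because a machine can use other channels. Evanescent waves carry heat across a narrow gap above the black-body rate [11], and Narayanaswamy & Zheng [12] evaluated their entropy flux between thermal half-spaces. A lossless source can radiate equally well into arbitrarily many multipoles [13], and apparatus near a horizon reaches modes that the centrifugal barrier otherwise hides [14]. Antenna theory charges for high multipoles through their stored energy [15,16], in a classical setting. To our knowledge, no earlier bound on exported entropy covers all these channels, for arbitrary quantum states and sinks, in terms of a local energy.

This paper proves such a bound and uses gravity to limit that energy. The counting step adapts Rumin's proof of the Lieb–Thirring inequality [17], with a smooth frequency splitting of the kind used by Frank *et al.* [18]. Section II states the bound, Section III derives it, Section IV finds the ceiling of the scale, Section V treats other carriers, and Section VI gives the assumptions and scope.

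## II. The entropy budget

We call a *wall* an imaginary sphere of area $A=4\pi R^2$ that separates a machine from its sink. The sink may be inside or outside. The wall is at rest in vacuum, in a static spacetime that is spherically symmetric near it, and $t$ is its proper time. We make three assumptions.

1. The machine, meaning everything on its side of the wall, is any quantum system of finite initial entropy. It may be nonlinear and driven, and any measurement and feedback are part of its unitary evolution. Only photons cross the wall.
2. On the sink side the field equations are linear, time independent and passive. Energy that crosses the wall ends in outgoing bosonic modes of the same frequency. These may cross a horizon, escape to infinity or be excitations of an absorber.
3. The incoming modes of the sink side start in their vacuum. Section III D extends this to thermal states.

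Let $\Delta S$ be the decrease of the machine's von Neumann entropy and $S_{\rm out}$ the final entropy of the outgoing modes. Unitarity and subadditivity give $\Delta S\le S_{\rm out}$. With two sinks, $\Delta S$ is at most the sum of their outgoing entropies. A machine that resets $N$ random bits and otherwise returns to its initial state has $\Delta S=Nk_B\ln2$.

We define the *load* on the wall as

$$U(t)=c\oint\big\langle \mathbf E^{-}\!\cdot\mathbf E^{+}+\mathbf H^{-}\!\cdot\mathbf H^{+}\big\rangle\,dA,\tag{2}$$

in Heaviside–Lorentz units, where $\pm$ marks the positive- and negative-frequency parts. The integrand is Glauber's intensity [19], the cycle-averaged energy density without its zero-point part. The load is measured in watts. It equals $P$ for a beam at normal incidence and $2P$ at a black surface. Unlike $P$, it also counts evanescent fields and energy that the machine later recovers.

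Our main result is that, whenever $U$ is bounded and the integral converges,

$$\boxed{\;\Delta S\le S_{\rm out}\le1.3\,k_B\Big(\frac{A}{\hbar^3c^2}\Big)^{1/4}\int_{-\infty}^{\infty}U(t)^{3/4}\,dt\;}\tag{3}$$

No steady state or short-wavelength limit is assumed, and no property of the sink appears.

## III. Entropy through a wall

We set $\hbar=c=k_B=1$ and write $x_+=\max(x,0)$.

### A. The load of a photon

Let $Y$ be a real spherical harmonic of order $\ell\ge1$, normalized on the wall, and let $\kappa^2=\ell(\ell+1)/R^2$. Let $\mathbf n$ be the normal pointing to the sink. Denote by $E_1,E_2,E_n$ the coefficients of $\mathbf E$ along $\nabla Y/\kappa$, $\mathbf n\times\nabla Y/\kappa$ and $\mathbf nY$, and likewise for $\mathbf H$. The monopole fields are static and play no part. Each harmonic gives two channels,

$$(e,b,h)=(E_2,-H_1,H_n)\qquad\text{and}\qquad(e,b,h)=(H_2,E_1,-E_n).$$

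We label the channels by $j$, so there are $2(2\ell+1)$ of each order. The power through the wall is $\sum_je_jb_j$. The normal components of Faraday's and Ampère's laws involve only derivatives along the wall, and in each channel they read

$$\dot h=\kappa e.\tag{4}$$

Consider a classical solution with no incoming wave. Write its positive-frequency wall data $v=(e_j,b_j,h_j)_j$ as $v(t)=\int_0^\infty\hat v(\omega)e^{-i\omega t}d\omega/2\pi$. Let $\alpha$ be its outgoing amplitude, normalized so that $\|\alpha\|^2$ is the number of quanta. Energy conservation at each frequency gives

$$\|\alpha\|^2=\sum_j\int_0^\infty\frac{d\omega}{2\pi}\,\frac{2\,\mathrm{Re}(\hat e_j^*\hat b_j)}{\omega}.\tag{5}$$

Put $w=\sqrt{\omega^2+\kappa^2}$. Equation (4) gives $\hat h=i\kappa\hat e/\omega$, so $(\omega\hat e-i\kappa\hat h)/w=w\hat e/\omega$. Using $4\,\mathrm{Re}(x^*y)\le|x+y|^2$, we find

$$\frac{2\,\mathrm{Re}(\hat e^*\hat b)}{\omega}\le\frac{|w\hat e/\omega+\hat b|^2}{2w}=\frac{|u\cdot\hat v|^2}{w},\qquad u=\frac1{\sqrt2}\Big(\frac\omega w,\,1,\,-\frac{i\kappa}w\Big).\tag{6}$$

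The vector $u$ has unit length. A photon therefore contributes at least $w$ to $\int U\,dt$, although it carries only the energy $\omega$. This is what limits the evanescent channels, which have $\kappa>\omega$.

Define the operator $W$ by $(Wv)_j(\omega)=w^{-1/2}\,u\cdot\hat v_j(\omega)$ for $\omega>0$. It is bounded, since $w\ge\sqrt2/R$, and

$$\|\alpha\|\le\|Wv\|,\qquad WW^\dagger=1/w.\tag{7}$$

For the quantum field, let $\Psi$ purify the initial state and let $\{\Phi_k\}$ be an orthonormal basis of the whole Hilbert space. In the Heisenberg picture define

$$v_k(t)=\langle\Phi_k|v^+(t)|\Psi\rangle,\qquad\alpha_k=\langle\Phi_k|a_{\rm out}|\Psi\rangle.$$

The equations on the sink side are linear, so each pair $(v_k,\alpha_k)$ belongs to a classical solution there, whatever the machine does. That solution has no incoming wave, because $a_{\rm in}\Psi=0$. By completeness, $U(t)=\sum_k|v_k(t)|^2$, and the one-particle density matrix of the outgoing radiation is $\gamma=\sum_k|\alpha_k\rangle\langle\alpha_k|$.

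Equation (7) applies to every finite linear combination of these solutions. The Gram matrix of the $\alpha_k$ is therefore at most that of the $Wv_k$. A Gram matrix has the same nonzero eigenvalues as the corresponding sum of rank-one operators. By the min-max principle, the ordered eigenvalues of $\gamma$ are at most those of

$$\gamma'=\sum_k|Wv_k\rangle\langle Wv_k|.$$

A mode with mean occupation $n$ has entropy at most $g(n)=(1+n)\ln(1+n)-n\ln n$, and $g$ is increasing. Subadditivity over the eigenmodes of $\gamma$ gives

$$S_{\rm out}\le\mathrm{Tr}\,g(\gamma)\le\mathrm{Tr}\,g(\gamma').\tag{8}$$

### B. The number of channels

Let $T(t)\ge0$ be bounded, with $\int T^3dt$ finite, and put $X=W\sqrt T$. We show that $X$ is compact and that its singular values $s_n$ satisfy

$$\sum_n(s_n^2-\lambda)_+\le\frac{2A}{9\pi^2\lambda^2}\int T^3dt\qquad\text{for all }\lambda>0.\tag{9}$$

Take orthonormal vectors $x_1,\dots,x_J$ in the target space of $W$. Put $y_n=W^\dagger x_n$ and $\rho(t)=\sum_n|y_n(t)|^2$. By Eq. (7), $\|\sqrt w\,y_n\|=1$.

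For each $\nu>0$, split $y_n=y_n^<+y_n^>$ with the frequency multipliers $(1-w/\nu)_+$ and $\min(w/\nu,1)$, which sum to one. Since $\int_0^\infty\min(w/\nu,1)^2d\nu=2w$,

$$2J=\int_0^\infty d\nu\int dt\,\sum_n|y_n^>(t)|^2.\tag{10}$$

Each component of $y_n^<(t)$ is the inner product of $x_n$ with a vector independent of $n$. Bessel's inequality and $|u|=1$ then give

$$\sum_n|y_n^<(t)|^2\le\frac1\pi\sum_{\ell\ge1}(2\ell+1)\int_0^\infty q\Big(\omega^2+\frac{\ell(\ell+1)}{R^2}\Big)d\omega,\tag{11}$$

where $q(z)=z^{-1/2}(1-\sqrt z/\nu)_+^2$.

The function $q$ is decreasing and convex. Indeed, for $z<\nu^2$ it has $q''=\tfrac14z^{-5/2}(3-z/\nu^2)>0$, and both $q$ and $q'$ vanish at $z=\nu^2$. The intervals $[\ell^2-1,(\ell+1)^2-1]$ tile the half-line. Each has length $2\ell+1$ and a midpoint below $\ell(\ell+1)$. Jensen's inequality on each interval therefore bounds the sum in Eq. (11) by an integral over $\kappa^2$. In polar coordinates on the $(\omega,\kappa)$ quadrant,

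$$\sum_n|y_n^<(t)|^2\le\frac{2R^2}{\pi}\int_0^\nu w\Big(1-\frac w\nu\Big)^2dw=d^2\nu^2,\qquad d^2=\frac{A}{24\pi^2}.\tag{12}$$

The triangle inequality gives $\sum_n|y_n^>(t)|^2\ge(\sqrt{\rho(t)}-d\nu)_+^2$. Inserting this in Eq. (10) and integrating over $\nu$,

$$J\ge\frac1{6d}\int\rho^{3/2}dt.$$

It follows that

$$\sum_{n=1}^J\langle x_n|XX^\dagger-\lambda|x_n\rangle\le\int\Big(T\rho-\frac{\lambda\rho^{3/2}}{6d}\Big)dt\le\frac{16d^2}{3\lambda^2}\int T^3dt,\tag{13}$$

where the last step maximizes over $\rho$ at each time. The bound is independent of $J$, so $XX^\dagger$ has a finite-dimensional spectral subspace above every positive threshold and is compact. Choosing its eigenvectors for the $x_n$ proves Eq. (9).

### C. The entropy

Choose $T=(U/0.9A)^{1/4}$, which meets the conditions of Section III B. Write $v_k=\sqrt T\,v_k'$, with $v_k'=0$ where $U=0$, so that $Wv_k=Xv_k'$.

Let $X=\sum_ns_n|x_n\rangle\langle z_n|$ be the singular value decomposition. The diagonal entries of $\gamma'$ in the basis $x_n$ are $s_n^2p_n$, where

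$$p_n=\sum_k|\langle z_n|v_k'\rangle|^2,\qquad\sum_np_n\le\int\frac UT\,dt.$$

Because $g$ is concave, $\mathrm{Tr}\,g(\gamma')\le\sum_ng(s_n^2p_n)$. The Gibbs inequality for one oscillator is $g(n)\le n/y+F(y)$ for all $y>0$, with $F(y)=-\ln(1-e^{-1/y})$. Taking $y=s_n^2$ in each term gives

$$S_{\rm out}\le\int\frac UT\,dt+\sum_nF(s_n^2).\tag{14}$$

With $x=1/y$ we have $F'(y)=x^2/(e^x-1)$. This rises from zero to a single maximum at $y_0=1/x_0$, where $x_0=1.5936$ solves $x=2(1-e^{-x})$. Hence $F''\ge0$ below $y_0$, and $F$ lies under its tangent beyond $y_0$. Thus

$$F(y)\le\int_0^{y_0}F''(\lambda)\,(y-\lambda)_+\,d\lambda.$$

Integration by parts gives

$$\int_0^{y_0}\frac{F''(\lambda)}{\lambda^2}d\lambda=\frac{x_0^4}{e^{x_0}-1}+2\int_{x_0}^\infty\frac{x^3dx}{e^x-1}=1.645+2\Big(\frac{\pi^4}{15}-0.709\Big)<13.3.$$

The number 0.709 is the integral from 0 to $x_0$, found from its alternating series $x_0^3/3-x_0^4/8+x_0^5/60-x_0^7/5040+\cdots$.

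Equation (9) now gives $\sum_nF(s_n^2)\le0.3A\int T^3dt$. Substituting $T$ in Eq. (14),

$$S_{\rm out}\le\tfrac43(0.9A)^{1/4}\int U^{3/4}dt.$$

Since $\tfrac43(0.9)^{1/4}<1.3$, this proves Eq. (3).

### D. Warm sinks and the constant

Thermal radiation, including Hawking radiation and the microwave background, is a mixture of coherent states [19]. Let the incoming state be any mixture of coherent states $\xi$ that is independent of the machine. For each $\xi$, subtract from the field a classical solution on the sink side with incoming wave $\xi$, such as the field present when the machine is idle. The subtraction is a displacement, so it changes no entropy and restores assumption 3.

Equation (3) then holds for each $\xi$, with the load $U_\xi$ of the remaining field. The machine's final entropy is at least the mean of its entropies given $\xi$, and $U^{3/4}$ is concave. The bound on $\Delta S$ therefore holds with $U$ the mean of $U_\xi$, which is the load the machine adds. We use this meaning of $U$ below.

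The triangle inequality gives $\sqrt U\le\sqrt{U_{\rm total}}+\sqrt{U_{\rm ambient}}$. Radiation at 2.725 K on a wall of the de Sitter radius has $U_{\rm ambient}=1.2\times10^{-4}c^5/G$, so the distinction changes the ceiling below by about 0.001 or less.

The constant 1.3 cannot be halved. Take a wall in flat space that is much larger than a thermal wavelength. Let the machine swap thermal registers into the outgoing modes, leaving the registers empty, so that it loses exactly the entropy it radiates. Give the rays with direction cosine $\mu$ the temperature $\mu T$. Planck's law yields

$$U=\frac{\pi^2}{150}AT^4,\qquad\dot S=\frac{2\pi^2}{225}AT^3=0.675\,A^{1/4}U^{3/4}.\tag{15}$$

## IV. Results

### A. The least dissipation at a given speed

Consider a long steady run that resets $\Omega$ random bits per second and sends a power $P$ through the wall. Equation (3) gives

$$\varepsilon=\frac P\Omega\ \ge\ 0.43\,\frac PU\,\hbar\Big(\frac{c^2\Omega}{A}\Big)^{1/3}.\tag{16}$$

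This floor holds in addition to Landauer's and remains at zero temperature. At a fixed area and rate, a machine can lower it only by making $U$ much larger than $P$, that is, by holding energy in the field around it. Gravity limits that energy.

### B. The gravitational limit on the load

We now also set $G=1$, so the unit of load is $c^5/G$. The vacuum gap between the machine and a horizon has the metric function

$$f(r)=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{r^2}{R_\Lambda^2},\qquad R_\Lambda=\sqrt{3/\Lambda}=1.66\times10^{26}\ \mathrm m.$$

We use the value of $\Lambda$ in Ref. [1]. The mass $M$ is the part that stays enclosed throughout the run, such as the initial mass of a hole or the mass of the machine without its fuel.

We call the half of the gap next to the machine the *layer*, $r_-\le r\le r_+$, and require that it stay untrapped. The Misner–Sharp mass obeys $dm/dr=4\pi r^2\times$ (energy density) [20], so the radiation in the layer adds $\int U\,dr$ to the mass inside $r_+$. The requirement at $r_+$ is that, at all times,

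$$\bar U(t)\equiv\frac1{r_+-r_-}\int_{r_-}^{r_+}U(r,t)\,dr\ \le\ U_*\equiv\frac{r_+f(r_+)}{2(r_+-r_-)}.\tag{17}$$

If Eq. (17) fails, the radiation's own mass puts part of the layer behind a horizon. We use this condition in place of the conjectured largest power.

From here on $t$ is read on the static clock that runs fastest. Between two horizons in vacuum, this is the clock of the unaccelerated observer used in Ref. [1]. The proper time of each wall is then at most $t$.

We define the duration of a run as

$$\tau=\int\big(\bar U/\sup\bar U\big)^{3/4}dt.$$

For a steady run this is its length, up to the time needed to fill and empty the layer. The rate is $\Omega=\Delta S/(\tau\ln2)$, and with two layers we use the longer duration.

Every sphere in the layer is a wall for the same outgoing radiation. We average Eq. (3) over these walls and use $A\le4\pi r_+^2$ and the concavity of $U^{3/4}$. With $1.3(4\pi)^{1/4}<2.45$, this gives

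$$\Omega\le\frac{2.45}{t_P\ln2}\Big(\frac{r_+}{\ell_P}\Big)^{1/2}U_*^{3/4},\tag{18}$$

where $\ell_P$ and $t_P$ are the Planck length and time.

For a machine of radius $R$ with no outer horizon, we take the layer $[R,2R]$. Since $f\le1$, we have $U_*\le1$, and

$$\Omega\le\frac5{t_P}\Big(\frac R{\ell_P}\Big)^{1/2}.\tag{19}$$

For erasure, this replaces the linear scaling of Refs. [8,9] by a square root. A black sphere radiating a fixed small fraction of $c^5/G$ attains the exponent.

### C. The ultimate technology

We express the rates in units of

$$\Omega_\Lambda=\frac{(R_\Lambda/\ell_P)^{1/2}}{t_P\ln2}=8.57\times10^{73}\ \mathrm{s^{-1}}.$$

Suppose first that the machine lies outside a radius $r_1$ and uses a black hole with horizon radius $r_b$. The layer is $[(r_b+r_1)/2,\,r_1]$. Since $f(r_b)=0$ and $(rf)'=1-Q^2/r^2-3r^2/R_\Lambda^2$, integration from $r_b$ to $r_1$ gives

$$U_*=1-\frac{Q^2}{r_br_1}-\frac{r_1^2+r_1r_b+r_b^2}{R_\Lambda^2}.\tag{20}$$

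This is below one for every gap, however thin. With $y=r_1^2/R_\Lambda^2$ we have $U_*\le1-y$ and $y^{1/4}(1-y)^{3/4}\le3^{3/4}/4$. Equation (18) then gives

$$\Omega\le1.40\,\Omega_\Lambda\qquad\text{(black hole)}.\tag{21}$$

The bound holds for every mass and charge. Charge only lowers $U_*$, so the vanishing temperature of an extremal hole does not help.

For an uncharged hole put $x=\sqrt\Lambda\,r_b\le1$, and let $M_N$ be the largest, or Nariai, mass. The equation $f(r_b)=0$ gives

$$1-\frac M{M_N}=\tfrac12(1-x)^2(2+x)\ge(1-x)^2.$$

Equation (20) gives $U_*\le1-x^2\le2(1-x)$, and therefore

$$\Omega\le4.2\,\Omega_\Lambda\,(1-M/M_N)^{3/8}.\tag{22}$$

The rate into the hole thus tends to zero in the limit that defines the corner of Ref. [1].

Suppose next that the machine lies inside a radius $r_2$ and uses the cosmological horizon at $r_c$. The layer is $[r_2,\,(r_2+r_c)/2]$, so $r_+-r_-=r_c-r_+$. We take $M\ge0$ and $Q^2\le Mr$ in the gap. This holds for neutral bodies, and it holds outside any black hole of this family because $f'(r_b)\ge0$.

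Wherever $f\ge0$ we then have $r\le R_\Lambda$ and

$$-(rf)'=\frac{3r^2}{R_\Lambda^2}+\frac{Q^2}{r^2}-1\le2-\frac{6M}r+\frac{4Q^2}{r^2}\le2.$$

Integration from $r_+$ to $r_c$ gives $r_+f(r_+)\le2(r_c-r_+)$, or $U_*\le1$. Hence

$$\Omega\le2.45\,\Omega_\Lambda\qquad\text{(cosmological horizon)}.\tag{23}$$

A machine between the two horizons can use both. Adding Eqs. (21) and (23),

$$\boxed{\;\Omega\le3.85\,\Omega_\Lambda\approx3.3\times10^{74}\ \mathrm{s^{-1}},\qquad\Xi<4.60\;}\tag{24}$$

The diagonal $K+B=4.60$ therefore cuts off the corner of the plane. At $P=c^5/4G$, Eq. (24) requires $\varepsilon\ge2.7\times10^{-23}$ J, so $B<0$ where the corner has $B=2.99$. At that power, no horizon allows a lower cost than the Landauer cost of the present sky.

### D. A radiator near the ceiling

Place a black sphere of radius $R_\Lambda/2$ and negligible dry mass in de Sitter space. Let it erase on the thermal floor at its own temperature $T$ and radiate a locally measured power $P=\sigma_{\rm SB}AT^4$. On the central clock its rate is $\Omega=(\sqrt3/2)P/(k_BT\ln2)$. For $P=c^5/4G$ this gives $T=37$ K, $\Omega=2.2\times10^{73}\ \mathrm{s^{-1}}$ and $\Xi=4.48$.

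This radiator satisfies Eq. (17). Its local luminosity at radius $r$ is $3/(16f)$. Radiation that fills an outward cone uniformly has an energy density at most twice its flux, so $U\le3/(8f)$. On the layer $[R_\Lambda/2,\,3R_\Lambda/4]$,

$$2\int U\,dr\le\tfrac34R_\Lambda\big(\mathrm{artanh}\,\tfrac34-\mathrm{artanh}\,\tfrac12\big)=0.318R_\Lambda<0.328R_\Lambda=r_+f(r_+).$$

The ceiling of the model thus lies between the value 4.48 of this radiator and 4.60. Back-reaction would be large at this power. At $P=10^{-3}c^5/G$ the same sphere has $T=9.3$ K and $\Xi=4.30$, and its fuel for a time $10R_\Lambda/c$ changes $f$ at the sphere by only 0.03.

**Table I.** Limits and examples on the scale. The bounds of this paper are rounded up.

| Case | Status | $\Omega$ (s$^{-1}$) | $\Xi$ |
|---|---|---|---|
| Ultimate technology [1] | earlier limit | $2.5\times10^{104}$ | 7.58 |
| Margolus–Levitin cap [1] | earlier limit | $2.3\times10^{103}$ | 7.48 |
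| Both horizons, all known carriers | conditional on Section V | $8.4\times10^{74}$ | 4.64 |
| Both horizons, photons | Eq. (24) | $3.3\times10^{74}$ | 4.60 |
| Cosmological horizon, photons | Eq. (23) | $2.1\times10^{74}$ | 4.58 |
| Black hole, photons | Eq. (21) | $1.2\times10^{74}$ | 4.55 |
| Black sphere at $c^5/4G$ | example, fixed background | $2.2\times10^{73}$ | 4.48 |
| Black sphere at $10^{-3}c^5/G$ | example, weak back-reaction | $3.5\times10^{71}$ | 4.30 |

## V. Other carriers

We have proved Eq. (3) only for photons. For other carriers we give a bound that rests on a further hypothesis of local thermodynamics. Suppose that they cross the gap independently of the photons and that their entropy moves no faster than light. Suppose also that their entropy density is at most the equilibrium value $\tfrac43(\pi^2g_*/30)^{1/4}\epsilon^{3/4}$ of $g_*$ massless species at the same energy density $\epsilon$, rest mass included.

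Hölder's inequality on the wall then bounds their entropy current by

$$\tfrac43(\pi^2g_*A/30)^{1/4}\,U_m^{3/4},\qquad U_m=\oint\epsilon\,dA.$$

The Standard Model, with the graviton counted in place of the photon, has $g_*=106.75$, so the coefficient is below 3.25.

A second use of Hölder's inequality gives Eq. (3) for the total load, with 1.3 replaced by $(1.3^4+3.25^4)^{1/4}<3.28$. Condition (17) applies to that total, so $\Xi<4.64$. To return this bound to 7.58 would take about $10^{120}$ species.

## VI. Assumptions and scope

Equation (3) follows from the three assumptions of Section II alone. Equation (24) also uses condition (17) and treats the radiation as a test field on a static, spherically symmetric background. It takes the load as the source of gravity, which omits zero-point energy, and it neglects the mixing of photons and gravitons near a charged hole. We have not proved it for fully dynamical spacetimes. Since $\Xi$ is logarithmic, a correction by a factor of ten would move it by 0.1.

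The ceiling concerns one central black hole and the cosmological horizon, the two sinks on which the extreme limits of Ref. [1] rest. Rotating holes amplify some waves and so violate assumption 2. For many passive sinks, Eq. (3) holds on each wall, but we have not bounded their total load. A short burst into many small holes might exceed Eq. (24).

The rate is an average over the duration $\tau$ and refers to entropy that leaves the machine. A finite internal stock of blank memory adds its capacity to the count. Reversible operations are not bounded. The lifetime budget of about $5\times10^{122}$ erasures in Ref. [1] is unchanged, but spending it at the rate of Eq. (24) would take more than $10^{30}$ de Sitter times. We do not model the mechanical strength of the radiators.

## VII. Conclusions

This paper has bounded the entropy that any quantum machine can radiate through a sphere by the area of the sphere and the field energy on it. The bound covers near fields and all passive linear sinks, and it is sharp to within a factor of two. With the condition that the radiation leave its surroundings untrapped, it limits the erasure rate to the square root of the machine's radius in Planck units. In de Sitter space it lowers the ceiling of the capability scale from 7.58 to 4.60, and an ordinary black radiator comes within 0.12 of that value on the same background. The top of the scale is set by the transport of entropy, and a colder horizon cannot raise it.

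It remains to find the best constant in Eq. (3), to prove the corresponding inequality for fermions and gravitons, and to extend the ceiling to rotating holes and dynamical spacetimes.

## References

1. V. Gurses, A technological capability scale for civilizations from the Kardashev and Barrow scales, arXiv:2609.35237 (2026).
2. R. Landauer, IBM J. Res. Dev. **5**, 183 (1961).
3. G. W. Gibbons, Found. Phys. **32**, 1891 (2002).
4. J. B. Pendry, J. Phys. A **16**, 2161 (1983).
5. M. Lachmann, M. E. J. Newman and C. Moore, The physical limits of communication, arXiv:cond-mat/9907500.
6. T. Opatrný, L. Richterek and P. Bakala, Life under a black sun, arXiv:1601.02897.
7. J. T. Wright, Application of the thermodynamics of radiation to Dyson spheres as work extractors and computational engines, and their observational consequences, arXiv:2309.06564.
8. S. D. H. Hsu, Physical limits on information processing, arXiv:hep-th/0607082.
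9. H. Earley, Engines of parsimony: Part I, arXiv:2007.03605.
10. G. 't Hooft, Dimensional reduction in quantum gravity, arXiv:gr-qc/9310026.
11. D. Polder and M. Van Hove, Phys. Rev. B **4**, 3303 (1971).
12. A. Narayanaswamy and Y. Zheng, Entropy density and entropy flux in near-field thermal radiation, arXiv:1210.7607.
13. W. Jeon and S.-Y. Chung, Capacity of continuous-space electromagnetic channels with lossy transceiver, arXiv:1606.05720.
14. W. G. Unruh and R. M. Wald, Phys. Rev. D **25**, 942 (1982); A. R. Brown, Phys. Rev. Lett. **111**, 211301 (2013).
15. L. J. Chu, J. Appl. Phys. **19**, 1163 (1948).
16. C. Ehrenborg and M. Gustafsson, Fundamental bounds on MIMO antennas, arXiv:1704.06600.
17. M. Rumin, Balanced distribution-energy inequalities and related entropy bounds, arXiv:1008.1674.
18. R. L. Frank, D. Hundertmark, M. Jex and P. T. Nam, The Lieb–Thirring inequality revisited, arXiv:1808.09017.
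19. R. J. Glauber, Phys. Rev. **130**, 2529 (1963); **131**, 2766 (1963).
20. C. W. Misner and D. H. Sharp, Phys. Rev. **136**, B571 (1964); S. A. Hayward, Phys. Rev. D **53**, 1938 (1996).
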